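# Inverting Canonical Heights on Elliptic Curves in Polynomial Time

Claude

*Autonomous unpublished manuscript*

**Abstract.** We show that a rational point with everywhere nonsingular reduction on an elliptic curve over $\mathbb Q$ can be recovered from the numerical value of its canonical height in deterministic polynomial time, without factoring. For an arbitrary point, the time is in addition polynomial in its order in the component groups. As a consequence, a generator $P$ of a curve of analytic rank one and conductor $N$ can be computed from the real number $L'(E,1)$. This uses about $N^{1/2}\hat h(P)^{3/2}$ terms of the $L$-series, whereas the Heegner point method in general uses more than $N$.

## 1. Introduction

Let $E$ be an elliptic curve over $\mathbb Q$ and let $\hat h$ be its canonical height, normalized as in [MS]. Passing from a point $P$ to $\hat h(P)$ is easy: Müller and Stoll [MS] do it in quasi-linear time. In the search for generators, however, one needs the opposite direction. If $L(E,s)$ has a simple zero at $s=1$, then $L'(E,1)$ gives the height of a generator, up to a rational factor, before any point is known. For a real quadratic field the corresponding step is trivial, since the fundamental unit is the exponential of the regulator. But $\hat h(P)$ mixes an analytic function of $P$ with the logarithm of the denominator of $x(P)$, and neither is known separately.

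Silverman [Si99] recovers $P$ by trying all possible denominators, of which there are about $e^{\hat h(P)/2}$. Elkies observed that the points of a given height lie on a transcendental arc, to which his lattice method [Elk, §2.4] applies; see a footnote in [Wat, §3.2]. This reduces the number of digits of $P$ that must be known in advance, or guessed, to $o(\hat h(P))$. In practice, large generators are found with Heegner points. One then evaluates a $q$-series at points with imaginary part about $1/N$, where $N$ is the conductor [Wat, §3.1]. Outside special families, this takes roughly $N$ terms for each digit of the result.

We give an algorithm that inverts $\hat h$ in polynomial time. Let $W$ be a Weierstrass equation for $E$ over $\mathbb Z$, let $\|W\|$ be the largest absolute value of its coefficients, and put $w=2+\lfloor\log_2\|W\|\rfloor$. Let $E_0(\mathbb Q)$ be the group of points whose reduction on a minimal model is nonsingular at every prime. Time is counted in bit operations, and $\tilde O$ hides logarithmic factors. Implied constants are effective and depend at most on an arbitrary $\varepsilon>0$.

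**Theorem 1.1.** *There are an absolute constant $C$ and a deterministic algorithm with the following property. The input consists of $W$, an integer $m\ge1$ and a dyadic number $\xi\ge0$ with $O(d)$ bits, where*
$$A=m^2(1+\xi)+w,\qquad d=\lceil Cw^{1/2}A^{3/2}\rceil .$$
*In time $\ll (w^{9/2}A^{11/2})^{1+\varepsilon}$, the algorithm returns a list of $\ll wA$ points that contains every non-torsion $P\in E(\mathbb Q)$ with*
$$mP\in E_0(\mathbb Q)\qquad\text{and}\qquad|\hat h(P)-\xi|\le2^{-d}.$$
*All points in the list are non-torsion and have height within $2^{1-d}$ of $\xi$.*

The rank is arbitrary, $W$ need not be minimal, and no integer is factored. Taking $m=1$ shows in passing that $\ll w(\xi+w)$ points of $E_0(\mathbb Q)$ have any given height $\xi$. The least common multiple $m$ of the Tamagawa numbers $c_p$ works for all points. It is bounded in terms of $j(E)$ and divides $12$ when $j(E)$ is integral. Since $c_p\le\max\{4,v_p(\Delta)\}$ at the bad primes, the divisor bound always gives $m\ll\|W\|^\varepsilon$.

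Now suppose that $E$ has analytic rank one. By Gross–Zagier [GZ, Theorem I.7.3] and Kolyvagin [Kol], $E(\mathbb Q)$ has rank one and
$$L'(E,1)=S\cdot\frac{\Omega\prod_pc_p}{\#E(\mathbb Q)_{\rm tors}^2}\cdot\hat h(P),\qquad S\in\mathbb Q^\times, \tag{1.1}$$
where $P$ is a generator modulo torsion and $\Omega$ is the volume of $E(\mathbb R)$ for a Néron differential. Let $\kappa$ be the least product $r_1r_2s$ of positive integers with $|S|=s^2r_1/r_2$.

**Theorem 1.2.** *Given a minimal equation $W$ for a curve of analytic rank one, a generator $P$ of $E(\mathbb Q)$ modulo torsion can be computed deterministically in time*
$$\ll\|W\|^\varepsilon\bigl(N^{1/2}h^{3/2}+\kappa\,h^{11/2}\bigr)^{1+\varepsilon},\qquad h=1+\hat h(P).$$

Both theorems are unconditional. The formula of Birch and Swinnerton-Dyer, announced for these curves in the preprint [OAI], says that $S$ is the order of the Tate–Shafarevich group. This order is a square, so that $\kappa\le\sqrt S$. The factor $N^{1/2}$ is already the cost of summing the usual series for $L'(E,1)$ to a few digits.

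To prove Theorem 1.1, we view the unknown point as an integer point on a plane curve parametrized by two theta functions. One lattice reduction produces an integer polynomial that vanishes at all such points. This step follows the method of Bombieri–Pila [BP] and Coppersmith [Cop]. Stehlé [Ste] and Brisebarre–Hanrot [BH] have used that method to find points near the graph of a fixed function in polynomial time, under the heuristic assumption that two auxiliary polynomials are coprime. We need estimates that are uniform in $E$, and we use just one auxiliary polynomial. The heuristic is replaced by a zero estimate, of the kind familiar from transcendence theory, which comes from a third-order differential equation with integer coefficients.

Section 2 introduces the theta curve. Section 3 constructs the auxiliary polynomial, and Section 4 bounds its order of contact with the curve. These results are combined in Section 5 to prove Theorem 1.1. Section 6 treats the evaluation of $L'(E,1)$, and Section 7 contains the proof of Theorem 1.2.

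## 2. Heights and theta functions

In Sections 2–5 we replace $W$ by the integral equation
$$y^2=f(x)=x^3+\alpha x+\beta,\qquad\alpha=-27c_4(W),\quad\beta=-54c_6(W),$$
and write $\Delta$ for its discriminant. This changes $w$ by a bounded factor. For pairs, $\|\cdot\|$ is the maximum norm.

Let $x(P)=x_1/x_2$ in lowest terms, with $x_2>0$. By [MS, §§3–4],
$$\hat h(P)=\hat\lambda(P)+\log x_2-\sum_p\mu_p(P)\log p,\qquad \hat\lambda(P)=\log\max\{1,|x(P)|\}-\Psi(P). \tag{2.1}$$
Here $\Psi(P)=-\sum_{n\ge0}4^{-n-1}\log\Phi(2^nP)$, where $\Phi=\|\delta(x_1,x_2)\|/\|(x_1,x_2)\|^4$ and $\delta$ is the pair of quartic duplication forms. These forms have integer coefficients of size $e^{O(w)}$ and nonzero resultant. Hence $|\Psi|\ll w$ on all of $E(\mathbb C)$. By [MS, Lemma 4.3] and its proof, $0\le\mu_p(P)\le v_p(\Delta)$, and $\mu_p(P)$ is an integer when $P\in E_0(\mathbb Q)$.

Write the period lattice of $dx/2y$ as $\Lambda=\omega(\mathbb Z+\tau\mathbb Z)$, with $\omega>0$, $\operatorname{Im}\tau>0$ and $\operatorname{Re}\tau\in\{0,\frac12\}$. Then $q=e^{2\pi i\tau}$ is real. Put $\ell=-\log|q|$. We have
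$$\Delta=(2\pi/\omega)^{12}\,q\prod_{n\ge1}(1-q^n)^{24}. \tag{2.2}$$

**Lemma 2.1.** *We have $1/w\ll\ell\ll w$ and $|\log\omega|\ll w$.*

*Proof.* Since $|j(E)|\le e^{O(w)}$, every point of the $\mathrm{SL}_2(\mathbb Z)$-orbit of $\tau$ has imaginary part $\ll w$. This gives $\ell\ll w$. According to the value of $\operatorname{Re}\tau$, either $-1/\tau$ or $(\tau-1)/(2\tau-1)$ has imaginary part at least $1/(4\operatorname{Im}\tau)$. This gives $1/\ell\ll w$. The last claim follows from (2.2), because $\sum_n|\log(1-q^n)|\le\pi^2/(6\ell)$. ∎

For $u=e^{2\pi iz/\omega}$, let $P_u=(\wp(z),\wp'(z)/2)$. The circle $|u|=1$ parametrizes the identity component of $E(\mathbb R)$. Define $\varphi=(\varphi_1,\varphi_2)$ by
$$\varphi_2(u)=\Bigl(\frac{\omega}{2\pi}\Bigr)^2(2-u-u^{-1})\prod_{n\ge1}\frac{(1-q^nu)^2(1-q^n/u)^2}{(1-q^n)^4},\qquad\varphi_1(u)=x(P_u)\varphi_2(u).$$
The product formula for the Weierstrass $\sigma$-function [Si94, Theorem I.6.4] gives
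$$\varphi_2(u)=e^{cz^2}\sigma(z)^2 \tag{2.3}$$
for some constant $c$. Both $\varphi_i$ are holomorphic on $\mathbb C^\times$, are invariant under $u\mapsto1/u$, and have real Laurent coefficients.

Call a point *admissible* if it has infinite order, lies in $E_0(\mathbb Q)$, and is on the identity component of $E(\mathbb R)$.

**Lemma 2.2.**

(i) *For all $u\in\mathbb C^\times$ we have $\log\|\varphi(u)\|=(\log|u|)^2/\ell+O(w)$.*

(ii) *If $P=P_u$ is admissible and $|u|=1$, then $|\Delta|e^{\hat h(P)}\varphi(u)$ is a pair of integers $(X_1,X_2)$ with $X_2>0$ and $X_1/X_2=x(P)$.*

*Proof.* Put $s=\log|u|$. By [Si94, Theorem VI.3.4] and the comparison of normalizations in [MS, Remark 3.1], we have for $P_u\ne O$
$$\hat\lambda(P_u)=\frac{s^2}{\ell}+s+\frac\ell6+\frac{\log|\Delta|}{6}-2\log\Bigl|(1-u)\prod_{n\ge1}(1-q^nu)(1-q^n/u)\Bigr|.$$
By (2.2), this equals $s^2/\ell-\log|\varphi_2(u)|$. Thus $\log\|\varphi(u)\|=s^2/\ell+\Psi(P_u)$, and (i) follows by continuity.

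On the unit circle $\varphi_2\ge0$, so $\varphi_2(u)=e^{-\hat\lambda(P_u)}$. Now (2.1) gives
$$e^{\hat h(P)}\varphi(u)=(x_1,x_2)\Big/\prod_pp^{\mu_p(P)}.$$
The product is an integer dividing $\Delta$, which proves (ii). ∎

## 3. The auxiliary polynomial

Fix $\xi\ge0$ and put $T=|\Delta|e^\xi$. By Lemmas 2.1 and 2.2, there is an absolute constant $C_1$ such that $B=\lceil C_1(\xi+w)\rceil$ satisfies $B\ge1000$ and
$$\|T\varphi(u)\|\le2^{B-1}e^{(\log|u|)^2/\ell},\qquad\frac{500}B\le\ell\le B,\qquad|\alpha|,\ |\beta|,\ \omega^{\pm1}\le2^B. \tag{3.1}$$
Choose a positive integer $D$ with $400B\le D^2\ell\le500B$. This is possible because $B/\ell\ge1$. Then
$$20\le D\le B,\qquad D\ell\ge400,\qquad D^2\ll wB.$$
Set
$$M=DB,\qquad d_0=C_2M,\qquad K=C_2D^2.$$
Here $C_2\ge10$ is an absolute integer constant, to be fixed in Section 5. The implied constants in this section and the next do not depend on it.

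A *target* is an admissible point $P$ with $|\hat h(P)-\xi|\le2^{-d_0}$. For a target, let $u_P$ be its parameter on the unit circle, and put
$$T_P=|\Delta|e^{\hat h(P)}\le2T,\qquad X_P=T_P\varphi(u_P)\in\mathbb Z^2.$$
We write $[F]_\nu$ for the coefficient of $u^\nu$ in a Laurent series $F$, and $\|Q\|_1$ for the sum of the absolute values of the coefficients of a polynomial $Q$.

**Lemma 3.1.** *Let $Q\in\mathbb Z[X_1,X_2]$ have total degree at most $D$.*

(i) *For $0<T'\le2T$,*
$$|[Q(T'\varphi)]_\nu|\le\|Q\|_1\,2^Me^{-\nu^2\ell/(4D)}.$$
*For $|\nu|\ge D^2/4$, the exponential is at most $2^{-9M}$, and it drops by a factor of at least $e^{50}$ when $|\nu|$ increases by one. For $|\nu|\ge K$, it is at most $2^{-100d_0}$.*

(ii) *If $P$ is a target and $\|Q\|_1\le2^{7M}$, then $|Q(T_P\varphi)-Q(T\varphi)|\le2^{9M-d_0}$ on the unit circle.*

*Proof.* On $|u|=e^s$ we have $|Q(T'\varphi)|\le\|Q\|_12^Me^{Ds^2/\ell}$. Cauchy's inequality with $s=\nu\ell/(2D)$ gives the first bound. The other claims in (i) follow from $D^3\ell\ge400M$ and $D\ell\ge400$.

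For (ii), replacing $T$ by $T_P$ multiplies each monomial by a number within $2D\cdot2^{-d_0}$ of $1$. ∎

There are about $D^2/2$ monomials of degree at most $D$, but only about $D^2/4$ Laurent coefficients matter. We can therefore make all of them small. We use the following refinement of the LLL algorithm, due to Neumaier and Stehlé [NS]. Given a basis with $b$-bit entries of a lattice $\Gamma\subset\mathbb Z^k$ of full rank, one can find a nonzero vector of length at most $2^{k/2}(\det\Gamma)^{1/k}$ in time $\ll k^{4+\varepsilon}b^{1+\varepsilon}$.

**Algorithm 3.2.**

1. List the monomials $Q_1,\dots,Q_n$ of degree at most $D$, and set $J:=\lfloor n/2\rfloor$.
2. For $1\le i\le n$ and $0\le\nu<J$, compute an integer $a_{i\nu}$ within $1$ of $2^{7M}[Q_i(T\varphi)]_\nu$.
3. Apply lattice reduction to the rows of
$$\begin{pmatrix}I_n&(a_{i\nu})\\0&2^{15M}I_J\end{pmatrix},$$
obtaining a short vector $v$.
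4. Return $Q:=\sum_{i=1}^nv_iQ_i$.

**Proposition 3.3.** *The polynomial $Q$ is nonzero, satisfies $\|Q\|_1\le2^{6M}$, and vanishes at $X_P$ for every target $P$.*

*Proof.* Since $n=(D+1)(D+2)/2$, we have $J\ge D^2/4$ and $n+J\le D^2\le M$. The determinant of the lattice is $2^{15MJ}$, and $J/(n+J)\le1/3$. So $v$ has length at most $2^{11M/2}$, and $\|Q\|_1\le2^{6M}$.

Each of the last $J$ coordinates of $v$ has the form $\sum_iv_ia_{i\nu}+2^{15M}k_\nu$ with $k_\nu\in\mathbb Z$. As $|a_{i\nu}|\le2^{8M+1}$, the sum has absolute value at most $2^{14M+1}$. This forces $k_\nu=0$. In particular $Q\ne0$, and
$$|[Q(T\varphi)]_\nu|\le2^{-7M}\bigl(2^{11M/2}+2^{6M}\bigr)\le2^{1-M}\qquad(|\nu|<J).$$
By Lemma 3.1(i), the absolute values of the remaining coefficients sum to at most $2^{2-2M}$. Hence $|Q(T\varphi)|\le1/4$ on the unit circle. Lemma 3.1(ii) now shows that the integer $Q(X_P)$ has absolute value less than $1$. ∎

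## 4. The order of contact

We would like to find $u_P$ as an approximate zero of $Q(T\varphi)$. The difficulty is that $T$ only approximates $T_P$, and that the curve $Q=0$ might be nearly tangent to high order to the theta curve. We show that this can only happen at points which can be found algebraically.

Define a polynomial with integer coefficients by
$$\Theta(x,t,t_1,t_2,t_3)=2f\cdot(t^2t_3-3tt_1t_2+2t_1^3)+3f'\cdot(t^2t_2-tt_1^2)+f''\cdot t^2t_1+t^3.$$

**Lemma 4.1.** *On a small disc where $x=\wp(z)$ is a coordinate, the nowhere vanishing holomorphic solutions of $\Theta(x,t,t',t'',t''')=0$ are the functions $t=\sigma(z)^2e^{k(z)}$, with $k$ a polynomial of degree at most $2$. None of them is algebraic over $\mathbb C(x)$.*

*Proof.* Primes denote derivatives in $x$. Put $p=t'/t$. Since $d/dz=2y\,d/dx$ and $(d/dz)^2\log\sigma=-x$, we have
$$\frac{d^2}{dz^2}\log\frac t{\sigma^2}=4fp'+2f'p+2x.$$
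The $x$-derivative of the right side is $2(2fp''+3f'p'+f''p+1)=2\Theta/t^3$. This proves the first claim.

Such a function $t$ is entire in $z$ and nonconstant. If it were algebraic over $\mathbb C(\wp)$, then its translates by $\Lambda$ would all be roots of one polynomial, and so would be finite in number. Then $t$ would be periodic under a sublattice of finite index, contradicting Liouville's theorem. ∎

By (2.3), every constant multiple of $\varphi_2$ solves this equation. The point is that the real parameters $T_P$ and $c$ do not appear in it.

Let $R$ be the squarefree part of $Q$. It vanishes at $X_P$ for every target $P$. Mahler's bound for factors gives $\|R\|_1\le4^D\|Q\|_1\le2^{7M}$. Write
$$R(xt,t)=t^eU(x,t),\qquad t\nmid U.$$
The substitution is invertible where $t\ne0$, so $U$ is squarefree.

If $U$ does not involve $t$, set $\rho=U$. Otherwise consider the derivation $\mathcal D=\partial_x-(U_x/U_t)\partial_t$, and put $g_j=\mathcal D^jt$. Thus $g_j$ expresses the $j$th derivative of a function defined implicitly by $U=0$, and $U_t^{2j-1}g_j\in\mathbb Z[x,t]$. Set
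$$V=U_t^5\,\Theta(x,t,g_1,g_2,g_3)\in\mathbb Z[x,t],\qquad\rho=\operatorname{Res}_t(U,U_tV)\in\mathbb Z[x]. \tag{4.1}$$
The polynomials $U$ and $V$ have degree $O(D)$ and $O(M)$-bit coefficients. Hence $\rho$ has degree $O(D^2)$ and $O(DM)$-bit coefficients.

**Proposition 4.2.** *The polynomial $\rho$ is nonzero. Let $P$ be a target with $\rho(x(P))\ne0$, and put $F(u)=R(T_P\varphi(u))$. Then $F(u_P)=0$ and*
$$\max_{1\le j\le3}|F^{(j)}(u_P)|\ge2^{-O(M)}.$$

*Proof.* For a target, write $X_P=(x_0t_0,t_0)$. Then $x_0=x(P)$ and $U(x_0,t_0)=0$. If $U$ does not involve $t$, then $\rho\ne0$ and $\rho(x_0)=0$, so there is nothing more to prove. Assume that $U$ involves $t$.

If $\rho=0$, then some irreducible factor of $U$ of positive degree in $t$ divides $U_tV$. Since $U$ is squarefree, this factor does not divide $U_t$, so it divides $V$. The factor is different from $t$, so it defines a nonzero algebraic function of $x$. This function solves $\Theta=0$, contrary to Lemma 4.1. Hence $\rho\ne0$.

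Now let $\rho(x_0)\ne0$. Then $U_t$ and $V$ are nonzero at $(x_0,t_0)$. Both $t_0\ge1$ and $x_0t_0$ are integers of absolute value at most $2^B$. Clearing denominators gives
$$|U_t(x_0,t_0)|\ge2^{-O(M)},\qquad|V(x_0,t_0)|\ge2^{-O(M)}. \tag{4.2}$$
In the same way, $y(P)^2=f(x_0)\ge2^{-3B}$, since $2P\ne O$.

Use $x$ as a coordinate near $P$. Then
$$\frac d{dx}=\frac{\pi iu}{\omega y}\,\frac d{du}.$$
By (3.1), the $x$-derivatives of orders $1$ to $3$ of any function at $P$ are therefore linear combinations of its $u$-derivatives of orders $1$ to $3$, with coefficients bounded by $2^{O(B)}$.

Let $t(x)=T_P\varphi_2(u)$, so that $t(x_0)=t_0$. By (3.1), $|T_P\varphi_2|\le2^{2B}$ on the disc $|u-u_P|\le1/2$. Cauchy's inequality gives $|t^{(j)}(x_0)|\le2^{O(B)}$ for $j\le3$.

Let $\eta$ be the maximum in the statement. We have $F(u_P)=R(X_P)=0$ and $U(x,t(x))=t(x)^{-e}F(u)$. So the derivatives of $U(x,t(x))$ of order at most $3$ at $x_0$ are bounded by $2^{O(M)}\eta$. Evaluating all functions of $(x,t)$ along $t=t(x)$, put
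$$r(x)=\frac1{U_t}\,\frac d{dx}U(x,t(x))=t'-g_1.$$
By (4.2), the values of $r$, $r'$ and $r''$ at $x_0$ are bounded by $2^{O(M)}\eta$. For any $g(x,t)$ we have $\frac d{dx}g=\mathcal Dg+r\,\partial_tg$. Hence
$$t'=g_1+r,\qquad t''=g_2+r\,\partial_tg_1+r',\qquad t'''=g_3+r\,\partial_tg_2+(r\,\partial_tg_1+r')'.$$
Again by (4.2), the $g_j$ and the partial derivatives occurring here are bounded by $2^{O(M)}$ at $(x_0,t_0)$. It follows that
$$|t^{(j)}(x_0)-g_j(x_0,t_0)|\le2^{O(M)}\eta\qquad(j=1,2,3).$$
But $\Theta(x,t,t',t'',t''')=0$. Comparing with the definition of $V$, we get $|V(x_0,t_0)|\le2^{O(M)}\eta$. Together with (4.2), this proves the claim. ∎

## 5. Computing a point from its canonical height

We use two standard algorithms for integer polynomials of degree at most $k$ with $b$-bit coefficients, where $b\ge k$.

- In one variable, all complex roots can be approximated to $O(b)$ bits in time $\tilde O(k^3b)$ [Pan]. Multiplying by the leading coefficient, rounding and testing gives the rational roots within the same bound.
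- In two variables, greatest common divisors and their cofactors, and hence squarefree parts, can be computed in time $\tilde O(k^6b)$ [BLM+].

Both references prove sharper bounds.

**Algorithm 5.1.**

1. Compute $Q$ by Algorithm 3.2. Compute its squarefree part $R$ and the polynomial $\rho$ of Section 4.
2. Let $\mathcal X$ be the set of rational roots of $\rho$.
3. For $|\nu|\le K$, compute $G_\nu\in2^{-d_0-1}\mathbb Z$ within $2^{-d_0}$ of $[R(T\varphi)]_\nu$. Set $G(u):=\sum_{|\nu|\le K}G_\nu u^{\nu+K}$.
4. If $G\ne0$, approximate its roots to within $2^{-4B}$. For each approximation $u'$ with $1/2\le|u'|\le2$:
   - compute $T\varphi(u'/|u'|)$ to within $1/8$, and round it to $(X_1,X_2)\in\mathbb Z^2$;
   - if $X_2\ne0$, add $X_1/X_2$ to $\mathcal X$.
5. Return the points of $E(\mathbb Q)$ with $x$-coordinate in $\mathcal X$.

**Proposition 5.2.** *If $C_2$ is a sufficiently large absolute constant, then Algorithm 5.1 returns $\ll wB$ points, among them all targets. Its running time is $\ll(w^{9/2}B^{11/2})^{1+\varepsilon}$.*

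*Proof.* The degrees of $\rho$ and $G$ are $\ll D^2\ll wB$, which bounds the size of the output.

Let $P$ be a target. If $\rho(x(P))=0$, then step 2 finds $x(P)$. Otherwise let $F$ be as in Proposition 4.2. By Lemma 3.1(ii), we have $|G_\nu-[F]_\nu|\le2^{9M+1-d_0}$ for $|\nu|\le K$. Lemma 3.1(i) bounds the other coefficients of $F$. So the derivatives of $G-u^KF$ of orders $0$ to $3$ at $u_P$ are $\ll K^42^{9M-d_0}$.

By Proposition 4.2 and Leibniz's rule, $u^KF$ vanishes at $u_P$, and one of its first three derivatives there has absolute value at least $K^{-3}2^{-O(M)}$. Since $K\le d_0=C_2M$, a large enough $C_2$ gives
$$|G(u_P)|\le2^{-d_0/2},\qquad|G^{(j)}(u_P)|\ge2^{-d_0/8}\quad\text{for some }j\in\{1,2,3\}.$$
If all roots of $G$ have distance at least $r>0$ from $u_P$, then $|G^{(j)}(u_P)/G(u_P)|\le(2K/r)^j$. So $G$ has a root within $2K\cdot2^{-d_0/8}\le2^{-4B}$ of $u_P$.

The corresponding point $u'/|u'|$ is within $2^{2-4B}$ of $u_P$. The derivative of $T\varphi$ on the unit circle is $\ll2^{2B}$, and $\|T\varphi(u_P)-X_P\|\le2^{B-d_0}$. Hence the rounding in step 4 produces $X_P$.

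We turn to the running time. The arithmetic-geometric mean gives $\omega$ and $q$ to $O(M)$ bits in time $\tilde O(M)$; see [Coh, Algorithm 7.4.7]. To evaluate $\varphi$ on the unit circle to $O(M)$ bits, we use the product for $\varphi_2$ and the $q$-expansion of $\wp$ [Si94, Theorem I.6.2], cancelling the pole at $u=1$ against the factor $2-u-u^{-1}$. We need $O(M/\ell)=O(D^3)$ terms. The partial products lie between $e^{-O(w)}$ and $e^{O(w)}$, so a working precision of $O(M)$ bits suffices. Thus one evaluation costs $\tilde O(D^3M)$, and we make $O(D^2)$ of them.

We compute $[Q_i(T\varphi)]_\nu$ for all $i$ and all $|\nu|\le K$, to $2d_0$ bits, by a discrete Fourier transform at the $4K$th roots of unity. The aliasing error involves only indices of absolute value at least $3K$, so it is negligible by Lemma 3.1(i). Direct summation costs $\tilde O(nK^2M)=\tilde O(D^6M)$. These numbers give both the $a_{i\nu}$ and the $G_\nu$.

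Computing $R$ costs $\tilde O(D^6M)$. So does computing $\rho$, by evaluating the Sylvester determinant at $O(D^2)$ integers and interpolating. Finding the roots of $\rho$ and $G$ costs $\tilde O(D^7M)$. All of this is dominated by the lattice reduction, which has dimension $O(D^2)$ and $O(M)$-bit entries and costs $\ll(D^8M)^{1+\varepsilon}$. Finally, $D^8M=D^9B\ll w^{9/2}B^{11/2}$. ∎

*Proof of Theorem 1.1.* Run Algorithm 5.1 with $4m^2\xi$ in place of $\xi$. Then $B\ll A$ and $d_0\ll w^{1/2}A^{3/2}$. Choose $C$ so that $4m^22^{-d}\le2^{-d_0}$. If $P$ is as in the theorem, then $2mP$ is a target, and so it is returned.

By [MS, Theorem 1.1], canonical heights can be computed in time quasi-linear in the input size and the precision. We use this to keep, among the returned points, all targets and only points of height at most $4m^2\xi+1$.

For each remaining point $P'$, solve $2mP=P'$ with division polynomials. This means finding the rational roots of a polynomial of degree $4m^2\ll A$ with $O(wA)$-bit coefficients. The total cost is $\tilde O(w^2A^5)$. By Mazur's theorem, each equation has at most $16$ solutions.

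Finally, discard the torsion points and compute the heights of the others to within $2^{-d-2}$. Keep the points for which the computed value is within $\frac32\cdot2^{-d}$ of $\xi$. ∎

## 6. The derivative of the $L$-series

Computing $L'(E,1)$ to $d$ bits involves about $N^{1/2}d$ terms. Treating each term to $d$ bits would cost $N^{1/2}d^2$. We save a factor $d$ by applying the multimodular technique of Kedlaya and Umans [KU] to integers.

**Lemma 6.1.** *Let $2\le J\le X$, and let $e_0,\dots,e_{X-1}$ be integers with $|e_i|\le2X$. The sums $s_j=\sum_ie_i\binom ij$, for $0\le j<J$, can be computed in time $\ll(X+J^2)^{1+\varepsilon}$.*

*Proof.* Choose $b\ll J\log X$ with $2^{b-1}>2X^{J+1}$. Then the $s_j$ are the signed digits, in base $2^b$, of $\sum_ie_i(1+2^b)^i$ modulo $2^{bJ}$.

Fix an integer $k$, put $r=\lceil X^{1/k}\rceil$, and let $i_0,\dots,i_{k-1}$ denote the digits of $i$ in base $r$. Define
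$$\Pi(Y_0,\dots,Y_{k-1})=\sum_ie_iY_0^{i_0}\cdots Y_{k-1}^{i_{k-1}},\qquad y_\nu=(1+2^b)^{r^\nu}\bmod2^{bJ}.$$
It suffices to compute the integer $\Pi(y)$, which has $O_k(rJ^2\log X)$ bits. It is determined by its residues modulo the primes $p\ll_k rJ^2\log X$.

For each such $p$, reduce $y$ to a vector $y^{(p)}$ with entries in $[0,p)$. The integer $\Pi(y^{(p)})$ has $O_k(r\log X)$ bits, so it is in turn determined by its residues modulo the primes $p'\ll_k r\log X$. For each $p'$, tabulate $\Pi$ on all of $\mathbb F_{p'}^k$, one variable at a time. This takes $\ll_k rX(\log X)^k$ field operations. Then look up the required values, which can be done in one batch by sorting.

With fast remaindering and fast Chinese remaindering, the total cost is $\ll_k r^2(X+J^2)(\log X)^{O(k)}$. Now take $k>2/\varepsilon$. ∎

**Proposition 6.2.** *Let $E$ have analytic rank one. Given a minimal equation $W$, the factorization of its discriminant, and $d\ge w$, we can compute $L'(E,1)$ to $d$ bits in time $\ll w^{O(1)}(N^{1/2}d+d^3)^{1+\varepsilon}$.*

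*Proof.* By [Cre, §2.13],
$$L'(E,1)=2\sum_{n\ge1}a_n\psi(n),\qquad\psi(x)=\frac{E_1(2\pi x/\sqrt N)}x,\qquad E_1(z)=\int_1^\infty e^{-zt}\,\frac{dt}t.$$
We have $|a_n|\le2n$ and $\log N\ll d$, so we may truncate at some $X\ll N^{1/2}d$. The algorithms of Tate and Schoof [Sch] give $N$ and all $a_n$ with $n\le X$ in time $\ll w^{O(1)}X^{1+\varepsilon}$.

Split the range into $O(\log X)$ intervals, each contained in $[n_0,3n_0/2]$, where $n_0$ is its first integer. On the disc $|x-n_0|\le3n_0/4$, the function $\psi$ is holomorphic and $\ll\sqrt N$. Its Taylor polynomial at $n_0$ with $J$ terms therefore has error $\ll\sqrt N(2/3)^J$ on the interval. Some $J\ll d$ suffices, and we may assume $X\ge J$.

We need the Taylor coefficients to $O(J\log X)$ bits. They are obtained from the power series of $E_1(z)+\log z$ and the identity $E_1'(z)=-e^{-z}/z$, in time $J^3(\log X)^{O(1)}$. We also need the power sums $\sum a_n(n-n_0)^j$ over the interval, for $j<J$. Lemma 6.1 gives the corresponding binomial sums, and converting them with Stirling numbers again costs $J^3(\log X)^{O(1)}$. ∎

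## 7. Computing generators in rank one

We need a theorem of Masser [Mas]: for an absolute constant $c>0$, the number of points of $E(\mathbb Q)$ of canonical height at most $c$ is $\ll w^{3/2}$. Applied to the multiples of a non-torsion point $P$, it gives
$$\hat h(P)\gg w^{-3}. \tag{7.1}$$
Now let $W$ be minimal and let $E$ have analytic rank one. In the notation of (1.1), put
$$\gamma=\frac{|L'(E,1)|\,\#E(\mathbb Q)_{\rm tors}^2}{\Omega\prod_pc_p}=|S|\,\hat h(P).$$

**Algorithm 7.1.**

1. Factor the discriminant by trial division, stopping when the cofactor is $1$ or a prime power. Compute $N$, the $c_p$, their least common multiple $m$, and $E(\mathbb Q)_{\rm tors}$.
2. For $Z=2,4,8,\dots$, and for each power of two $Y\ge1$ with $N^{1/2}Y^{3/2}+Y^{11/2}\le Z$:
   - Compute $\gamma$ to $Cw^{1/2}(m^2(1+Y)+w)^{3/2}+\log_2Z+3$ bits.
   - For all positive integers $r_1,r_2,s$ with $r_1r_2s\,Y^{11/2}\le Z$, compute the resulting approximation $\xi\ge0$ to $\gamma r_2/(r_1s^2)$. If $\xi\le Y$, apply Theorem 1.1 to $(W,m,\xi)$.
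   - As soon as a point $P'$ is returned, go to step 3.
3. Find the largest $k$ such that $P'\in kE(\mathbb Q)+E(\mathbb Q)_{\rm tors}$. Return a point $P$ such that $P'-kP$ is torsion.

*Proof of Theorem 1.2.* At most one prime factor of the discriminant exceeds $N^{1/2}$, and prime powers can be recognized in deterministic polynomial time. So step 1 costs $N^{1/2}w^{O(1)}$.

Recall that $m\ll\|W\|^\varepsilon$, and note that $1/\Omega\le e^{O(w)}$. For fixed $Z$ and $Y$, Proposition 6.2 therefore computes $\gamma$ in time $\ll\|W\|^\varepsilon Z^{1+\varepsilon}$. There are $\ll ZY^{-11/2}(\log Z)^2$ triples $(r_1,r_2,s)$, and each costs $\ll(\|W\|Z)^\varepsilon Y^{11/2}$. So the whole stage $Z$ costs $\ll\|W\|^\varepsilon Z^{1+\varepsilon}$.

Take $Y\in[h,2h)$ and the triple defining $\kappa$. Then $\xi$ approximates the height of a generator to the precision required by Theorem 1.1, so the list is nonempty. Hence step 2 ends with
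$$Z\ll N^{1/2}h^{3/2}+\kappa h^{11/2}.$$

Whichever $Y$ and triple succeed first, the point $P'$ is non-torsion and $\hat h(P')\le Y+1$. By (7.1), only values $k\ll w^{3/2}Y^{1/2}$ can occur in step 3. Testing all of them with division polynomials costs $\ll w^{O(1)}Y^{9/2+\varepsilon}$, which is within the bound for the last stage. Since the rank is one and $k$ is maximal, the point returned is a generator modulo torsion. ∎

To compare this with the Heegner point method, take a reduced minimal equation and put $H=\max\{|c_4|^3,c_6^2\}$, where $c_4$ and $c_6$ are its usual invariants. Then $N\ll H$, and $N=H^{1-o(1)}$ for almost all curves.

**Corollary 7.2.** *Consider curves of analytic rank one for which $S$ is an integer, as the Birch and Swinnerton-Dyer formula asserts, and $L'(E,1)\ll N^\varepsilon$, as the Lindelöf hypothesis asserts. For these curves a generator can be computed in time $\ll H^{5/8+\varepsilon}$.*

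*Proof.* The roots of $f$ are $\ll H^{1/6}$, so the period integral gives $\Omega\gg H^{-1/12}$. By (1.1) and (7.1), we have $|S|h\ll H^{1/12+\varepsilon}$. Also $1\le\kappa\le|S|$. The two terms in Theorem 1.2 are thus $\ll H^{5/8+\varepsilon}$ and $\ll H^{11/24+\varepsilon}$. ∎

**Remark 7.3.** The proof uses the fact that the points of a given height lie on a real curve. It does not cover general number fields, and it does not recover generators from the regulator alone in rank at least two. In both cases the level set has higher dimension. The numerical constants were chosen for ease of checking, and the algorithms have not been implemented.
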